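# Scheduling fixed length quarantines in heterogeneous populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multigroup SIR system in which transmission can be lowered for a total time $T$, with the goal of minimizing fatalities. In a homogeneous population one contiguous quarantine is known to be optimal. We show that this holds for all data if and only if the contact matrix has rank one. For ordered matrices of rank two we prove a dichotomy. Under assortative mixing one quarantine is optimal for every $T$, while under disassortative mixing no optimal schedule exists once $T$ is large. In that case the best policy flattens the curve, and we determine it and its death toll to leading order in $1/T$.

## 1. Introduction

The multigroup SIR model describes an outbreak in a population made of $n$ groups, which differ in their contacts and in their risk of death (see [BBT20, BCDI23]). The susceptible, infectious and removed parts of group $i$ evolve by
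$$\partial_tS_i=-uS_i\sum_j\beta_{ij}I_j,\qquad \partial_tI_i=uS_i\sum_j\beta_{ij}I_j-\gamma I_i,\qquad \partial_tR_i=\gamma I_i. \tag{1.1}$$
Here $B=(\beta_{ij})$ has positive entries, and $u(t)$ is the factor by which a population-wide quarantine lowers transmission. We choose units so that $\gamma=1$, and start from $S^0>0$ and $I^0\ge0$, $I^0\neq0$. The population is not normalized, so $S^0$ records both the group sizes and the transmissibility. The reproduction number $\mathcal R_0$ is the spectral radius of $B\operatorname{diag}(S^0)$. If a fraction $\delta_i>0$ of the infections in group $i$ is fatal, the quantity to minimize is
$$D=\sum_i\delta_i\big(S_i^0-S_i(\infty)\big).$$

Fix $\theta\in(0,1)$ and $T>0$. A *schedule* sets $u=\theta$ on a finite union of intervals of total length $T$, and $u=1$ elsewhere. A *policy* is any measurable $u$ with
$$\theta\le u\le1,\qquad \int_0^\infty(1-u)\,dt\le(1-\theta)T.$$
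We will see that $D$ has a minimum $D_T$ over policies, and that $D_T$ is also the infimum over schedules.

For $n=1$, Feng, Iyer and Li [FIL21] proved that the best schedule is a single interval. Britton and Leskelä [BL23] showed that this interval is also the best piecewise continuous policy. The first paper leaves heterogeneous populations as its most important open problem. The second expects heterogeneity to cause no major qualitative change. We therefore ask:

> *For which populations is one contiguous quarantine optimal? When it is not, what takes its place?*

Call $B$ *assortative* if every minor $\beta_{ii'}\beta_{jj'}-\beta_{ij'}\beta_{ji'}$ with $i<j$, $i'<j'$ is positive, and *disassortative* if every such minor is negative. Our first result concerns groups ordered by decreasing activity, where less active groups are at least as vulnerable.

**Theorem 1.1.** *Suppose $B$ has rank two, $\beta_{ij}$ is strictly decreasing in $i$ and in $j$, and $\delta_1\le\dots\le\delta_n$.*

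1. *If $B$ is assortative and the initial infections are in group $1$, then for all $\theta$, $T$ and $S^0$, every optimal policy is a single quarantine of length $T$.*
2. *If $B$ is disassortative and $1<\mathcal R_0<1/\theta$, then there is $\ell$ such that for all large $T$ and all $|I^0|\le T^{-\ell}$, no schedule is optimal.*

For two groups the alternative is decided by the sign of $\det B$. For any $n$, the positive matrices $\beta_{ij}=v_iv_j+d$ with $v_1>\dots>v_n>0$ fall under (1) if $d>0$ and under (2) if $d<0$. Our second result applies to every contact matrix.

**Theorem 1.2.** *Let $B$ be any positive matrix, and fix $\theta\in(0,1)$.*

1. *If $B$ has rank one, then for all data every optimal policy is a single quarantine of length $T$.*
2. *Otherwise there is a nonempty open set of pairs $(S^0,\delta)$, with $1<\mathcal R_0<1/\theta$, for which the conclusion of Theorem 1.1(2) holds.*

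To describe what replaces the single quarantine, put $x=-\log S$ and $A(x)=B\operatorname{diag}(S)$. Let $\rho(x)$ be the Perron eigenvalue of $A$. Let $\mathbf e,\mathbf l$ be its right and left eigenvectors, with $\sum\mathbf e_i=1$ and $\mathbf l\cdot\mathbf e=1$. Herd immunity is reached on the hypersurface $\Sigma=\{\rho=1\}$.

The *slow path* solves $d\bar x/d\sigma=\mathbf e(\bar x)$ with $\bar x(0)=x^0:=-\log S^0$. It meets $\Sigma$ at a point $x_*=\bar x(\sigma_*)$. More generally, let $W(x)$ be the value of $\sum\delta_i(S_i^0-S_i)$ where the integral curve of $\mathbf e$ through $x$ meets $\Sigma$. Put $D_*=W(x^0)$ and
$$\xi=\nabla W,\quad \pi=\mathrm{Id}-\mathbf e\mathbf l^T,\quad N=A-\rho-\mathbf e\mathbf l^T,\quad b=-\pi(\mathbf e\cdot\nabla)\mathbf e,\quad \chi=-\xi\cdot N^{-1}b .$$
We measure prevalence by $a=\mathbf l\cdot BI$, and the progress of the epidemic by $\sigma=\int_0^t ua$.

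**Theorem 1.3.** *In the setting of Theorem 1.1(2) or 1.2(2), $\chi>0$ on the slow path. Put*
$$J=\int_0^{\sigma_*}\sqrt{\chi(\rho-1)}\,d\sigma,\qquad L=(1-\theta)T.$$
*There is $\ell$ such that the following hold as $T\to\infty$, uniformly over $|I^0|\le T^{-\ell}$ and over optimal policies.*

1. *$D_T=D_*+(J^2+o(1))/L$.*
2. *As functions of $\sigma$, $x\to\bar x$ uniformly, and $La\to J\sqrt{(\rho-1)/\chi}$ in measure on $[0,\sigma_*]$.*
3. *For large $T$, we have $\theta<u<1$ almost everywhere on some interval.*

*Moreover, there is $c>0$ with the following property. For each $K\ge1$, if $I^0$ is small enough, every schedule with at most $K$ intervals has $D\ge D_*+c/K$, however large $T$ is.*

Informally, the mechanism is this. With several groups, the point at which the epidemic crosses $\Sigma$ depends on its speed. The composition of the infectious population lags behind $\mathbf e$, and the lag costs $\chi a$ deaths per unit of progress. Holding prevalence at level $a$ uses $(\rho-1)/a$ of the budget per unit of progress. The Cauchy–Schwarz inequality then suggests (1) and (2). In particular, flattening the curve can save lives even with constant fatality rates and unlimited hospital capacity.

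### Discussion and further questions

Homogeneous variants of the problem are solved in [BD21, BDPV21, Ket21], and in each the optimum is a single lockdown. Partial measures are optimal in [MSW22], where they are forced by a cap on prevalence. For heterogeneous populations, [DKM21, AA24] study the timing of one prescribed intervention, and [ACWW21] computes targeted policies numerically.

Bootsma et al. [BCDI23] point out that the crossing point on $\Sigma$ can depend on how the outbreak starts. They also review the reduction of rank one mixing to a scalar model. Given that reduction, Theorem 1.2(1) is an easy adaptation of the homogeneous case, and we include it only for completeness.

The proofs borrow three classical ideas: sign change arguments from total positivity [Kar68], quadratic storage functions [Wil72], and the scaling structure of Fuller's problem [ZB94].

Several questions remain. For rank at least three, our open set in Theorem 1.2(2) has $\mathcal R_0$ close to $1$, and we do not know whether the rank hypothesis in Theorem 1.1 is needed. The interval in Theorem 1.3(3) is a singular arc of order two. We expect it to be entered through infinitely many ever shorter quarantines, but do not prove this. Quarantines targeted at particular groups or regions are not treated here.

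### Plan of this paper

Section 2 states six lemmas and deduces the theorems from them. Section 3 proves the lemmas. Section 4 computes the optimal prevalence in an example.

## 2. Proof of Theorems 1.1–1.3

Write $\circ$ for the componentwise product, and $F^2=F\circ F$. Constants $c,C>0$ do not depend on $T$, on the policy, or on $|I^0|\le1$.

Set $ds=u\,dt$, $m=1/u$, $M=1/\theta$ and $F=BI$, and let primes denote $d/ds$. Then (1.1) and the constraints become
$$x'=F,\qquad F'=(A-m)F,\qquad 1\le m\le M,\qquad \int_0^\infty(m-1)\,ds\le L. \tag{2.1}$$
Since $\int I_i\,dt$ is at most the population size, $x$ and $F$ stay bounded. Both $F$ and $\mathbf e$ lie in the cone spanned by the columns of $B$, so $a$ is comparable to $|F|$.

Define the *lag* $y$ by $F=a(\mathbf e+y)$. It is bounded, and $\mathbf l\cdot y=0$. Differentiating gives
$$x'=a(\mathbf e+y),\qquad a'/a=\rho-m+a\varphi,\qquad y'=Ny+ab+O(a|y|), \tag{2.2}$$
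where $\varphi(x,y)$ is smooth. In particular $|a'|\le Ca$. Differentiating $A\mathbf e=\rho\mathbf e$ gives the first two of the identities
$$\nabla\rho=-\rho\,\mathbf l\circ\mathbf e,\qquad Nb=-\pi A\mathbf e^2,\qquad \xi\cdot\mathbf e=0. \tag{2.3}$$
The first shows that $\mathbf e\cdot\nabla\log\rho\le-c$. Thus $W$ is well defined and smooth, and the third identity follows.

All eigenvalues of $N$ have negative real part. Using a smooth family of norms in which $N$ is strictly dissipative, we get
$$|y(s)|\le Ce^{-c(s-s')}|y(s')|+C\int_{s'}^se^{-c(s-r)}a(r)\,dr\qquad(s'\le s). \tag{2.4}$$
Hence $\int|y|\,d\sigma\le C\sup a$, and Gronwall's inequality yields
$$|x-\bar x(\sigma)|\le C\sup a. \tag{2.5}$$

We first record the conditions for optimality.

**Lemma 2.1.** *Every policy has $\rho(x(\infty))<1$, and hence $D\ge W(x(\infty))$. An optimal policy exists, and $D_T$ is the infimum of $D$ over schedules.*

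*An optimal policy uses its whole budget. For such a policy there are $\lambda>0$ and bounded functions $q,\omega$ with*
$$q'=F\circ\zeta,\qquad \omega'=m\omega-\zeta-q,\qquad \zeta=A^T\omega,\qquad q(\infty)=\delta\circ S(\infty). \tag{2.6}$$
*The function $\mu=\omega\cdot F$ is positive for large $s$ and tends to $0$. Almost everywhere, $m=M$ where $\mu>\lambda$ and $m=1$ where $\mu<\lambda$. Moreover*
$$\mu'=-q\cdot F=\omega\cdot(A-1)F-(M-1)(\mu-\lambda)^+, \tag{2.7}$$
*and, with $E=\exp\int m$,*
$$(E\mu')'=-Eh,\qquad(Eh)'=Eh_2,\qquad(Eh_2)'=E(mk+h_3). \tag{2.8}$$
*Here $h=q\cdot AF+\zeta\cdot F^2$ and $k=2q\cdot AF^2+\zeta\cdot F^3$. For $j=2,3$, the difference $h_j-q\cdot A^jF$ is a polynomial in $(A,q,\zeta,F)$ whose terms are all at least quadratic in $F$.*

**Lemma 2.2.** *In the setting of Theorem 1.1(1) or 1.2(1), the set $\{\mu>\lambda\}$ is an interval and $\{\mu=\lambda\}$ is finite.*

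The other cases rest on two properties. We call $(B,S^0,\delta)$ *flattening* if $1<\mathcal R_0<M$ and the following hold.

* **(F1)** Every policy satisfies $D\ge D_*+c\int_0^\infty a^2\,ds-C|I^0|^c$.
* **(F2)** At each point of $\bar x([0,\sigma_*])$ we have $b\ne0$, and there is a symmetric matrix $P$ with $Pb=\xi$ and $N^TP+PN$ negative definite.

**Lemma 2.3.** *Suppose the condition in (F2) holds on a compact set. Then on a neighborhood $\Omega$ of that set, $P$ can be chosen smooth, $\chi>0$, and $\xi\cdot A\mathbf e^2>0$. For smooth $\alpha(x)$ and small $\epsilon\ge0$, put*
$$\bar a=\epsilon\alpha,\qquad z=y+\bar aN^{-1}b,\qquad V=W-\tfrac12z\cdot Pz-\bar a\,\xi\cdot N^{-1}z.$$
*While $x\in\Omega$ and $a$ is small,*
$$V'\ge c|z|^2+2\chi a\bar a-\chi\bar a^2-C\epsilon^2a, \tag{2.9}$$
*with $c$ independent of $\alpha$. Also, for an interval $U$ of length $1$ and $\epsilon<\eta<1$,*
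$$\sup_U|a-\bar a|\le C\eta\sup_Ua+C_\eta\|z\|_{L^2(U)}. \tag{2.10}$$

**Lemma 2.4.** *Under the hypotheses of Theorem 1.1(2) the data are flattening. If $\operatorname{rank}B\ge2$, they are flattening for a nonempty open set of $(S^0,\delta)$.*

In the last two lemmas the data are flattening, $L\to\infty$ along a sequence, $|I^0|\le T^{-2}$, and $\epsilon=J/L$.

**Lemma 2.5.** *We have $D_T\le D_*+(J^2+o(1))/L$.*

**Lemma 2.6.** *The following holds for all small $\kappa>0$. Consider optimal policies with $\sup a\to0$ and $x(\infty)\to x_*$. Suppose each has an interval $U$ of length $5$ on which $1+\kappa\le\rho\le1+2\kappa$, $|y|=O(\epsilon)$, and $a/\epsilon$ tends uniformly to a positive constant. Then for large $L$, $1<m<M$ almost everywhere on a subinterval of $U$.*

We now prove the theorems, leaving the lemmas to Section 3.

*Proof of Theorem 1.3.* By Lemma 2.4 the data are flattening, so $\chi>0$ by Lemma 2.3. Consider any sequence of optimal policies with $T\to\infty$. For large $\ell$, (F1) and Lemma 2.5 give
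$$\int_0^\infty a^2\,ds\le C/L. \tag{2.11}$$
As $|a'|\le Ca$, it follows that $\sup a\to0$. By (2.5), $x-\bar x(\sigma)\to0$ uniformly. Since $\rho(x(\infty))<1$ and $D\le D_*+o(1)$, we also have $x(\infty)\to x_*$.

Let $s_0$ be the first time at which $a=L^{-3}$. Suppose $s\le s_0$ and $\rho(x(s))\ge(1+\mathcal R_0)/2$. Then (2.2) gives
$$a(r)\le L^{-3}\min\{1,Ce^{L-c(s-r)}\}\qquad(r\le s),$$
so $\int_0^sa\le CL^{-2}$. Thus $s_0<\infty$ and $|x(s_0)-x^0|\le CL^{-2}$. For large $\ell$, the time $s_0$ is at least a large multiple of $\log L$, so $|y(s_0)|\le1/L$ by (2.4). Integrating the equation for $a$ from $s_0$ until $\rho=1$ gives
$$\int_{s_0}^\infty(\rho-1)^+\,ds\le L+C\log L.$$

Let $\alpha_*=\sqrt{(\rho-1)^+/\chi}$. Choose a smooth $\alpha$ with $0\le\alpha\le\alpha_*$, equal to $\alpha_*$ where $\rho\ge1+\kappa$. Then $V(s_0)=D_*+O(L^{-2})$ and $V(\infty)=W(x(\infty))\le D_T$. Integrating (2.9) gives
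$$L(D_T-D_*)\ge cL\int_{s_0}^\infty|z|^2\,ds+2J\int_0^{\sigma_*}\chi\alpha\,d\sigma-J^2-o(1).$$
As $\kappa\to0$ the middle term tends to $2J^2$. Together with Lemma 2.5 this proves (1). It also shows that for each fixed $\kappa$, with $z$ defined from $\alpha_*$,
$$\int_{\{s\ge s_0,\ \rho\ge1+\kappa\}}|z|^2\,ds=o(1/L). \tag{2.12}$$

Square (2.10), sum over unit intervals, and use (2.11) and (2.12). Since $\eta$ is arbitrary, $\int(a-\epsilon\alpha_*)^2ds=o(1/L)$ over the same set. By Cauchy–Schwarz and (2.11), $\int|a-\epsilon\alpha_*|\,d\sigma=o(1/L)$ there. This proves (2).

Next, $\int a\,ds\ge c_\kappa$ over the stretch where $1+\kappa\le\rho\le1+2\kappa$. By (2.11) this stretch has length at least $c_\kappa L$. By (2.12) it contains an interval $U$ of length $5$ with $\|z\|_{L^2(U)}=o(\epsilon)$. On $U$, (2.10) gives $a=\epsilon\alpha_*+o(\epsilon)$, and then (2.2) gives $|y|=O(\epsilon)$. Every subsequence thus has a further subsequence to which Lemma 2.6 applies. This proves (3).

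Finally, consider a schedule with at most $K$ intervals. By (F1), it suffices to show that $\int a^2\ge c/K$. This is clear unless $\sup a$ is small. In that case, the stretch where $\rho\ge(1+\mathcal R_0)/2$ splits into at most $2K+1$ pieces. On each piece, either $a'\ge ca$ or $a'\le-ca$, and so $(\int a)^2\le C\int a^2$. The integrals of $a$ over the pieces add up to at least $c$, and Cauchy–Schwarz finishes the proof. ∎

*Proof of Theorems 1.1 and 1.2.* The first assertions follow from Lemmas 2.1 and 2.2. For the second assertions, Theorem 1.3(3) shows that no schedule attains $D_T$. By Lemma 2.1, $D_T$ is the infimum over schedules. ∎

## 3. Proof of Lemmas

*Proof of Lemma 2.1.* Let $\mathbf l_\infty=\mathbf l(x(\infty))$. The entries of $A$ decrease in time, so
$$(\mathbf l_\infty\cdot F)'\ge\big(\rho(x(\infty))-m\big)\,\mathbf l_\infty\cdot F.$$
Both $F$ and $m-1$ are integrable, which forces $\rho(x(\infty))<1$.

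Fix $s_1$ with $\rho(x(s_1))<1$. After this time $F'\le(A(x(s_1))-1)F$, so $F$ decays exponentially. The decay is uniform over policies weak-* close to the given one. Hence $D$ is continuous on the weak-* compact set of policies. Schedules are dense in this set: truncate the policy, switch rapidly, and place any unused quarantine time far in the future. This gives the claims about $D_T$.

For fixed $m$, the same decay makes $D$ a differentiable function of $(x(s),F(s))$, with bounded gradient $(q,\omega)$. This gradient solves the adjoint system (2.6), and a variation $\dot m$ changes $D$ at rate $-\int\mu\dot m$. Also $\mu'=-q\cdot F$ and $\mu(\infty)=0$, so $\mu>0$ for large $s$.

An optimal $m$ maximizes $\int\mu\,(m-1)$ among policies. This gives the threshold $\lambda$. Since $\mu>0$ on a set of infinite measure, $\lambda>0$ and the whole budget is used.

The functions $q\cdot F+\omega\cdot AF$ and $\mu+(M-1)(\mu-\lambda)^+$ both have derivative $m\mu'$ and vanish at infinity. They are therefore equal, which is (2.7).

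Finally, we have $A'=-A\operatorname{diag}F$ and $\zeta'=m\zeta-F\circ\zeta-A^T(\zeta+q)$. Direct differentiation gives the first two equations of (2.8), with
$$h_2=q\cdot A^2F+\zeta\cdot(3F\circ AF-AF^2)-k.$$
When a term of degree $d$ in $F$ and $d'$ in $\zeta$ is differentiated, the part containing $m$ is $-m(d-d')$ times that term. Here $d-d'=2$ for the terms of $k$, and $d-d'=1$ for the others. This gives the third equation. ∎

The next lemma says that once every force of infection is declining unaided, waiting never helps.

**Lemma 3.1.** *If $AF\le F$ and $AF\ne F$ at time $s_1$, then $\mu'(s_1)<0$.*

*Proof.* Let $(\dot x,\dot F)$ solve the linearization of (2.1), with data $(F(s_1),0)$ at $s_1$. Then $-\mu'(s_1)=q(\infty)\cdot\dot x(\infty)$. With $X=\dot F+(1-A)\dot x$ we have
$$\dot F'=(A-m)\dot F-A(F\circ\dot x),\qquad X'=-(m-1)\dot F,\qquad \dot x'=(A-1)\dot x+X.$$
As long as $\dot x>0$, we get $\dot F\le0$, then $X\ge X(s_1)\ge0$, and then $\dot x'\ge-\dot x$. So $\dot x>0$ for all time. In the limit, $(1-A)\dot x(\infty)\ge X(s_1)\neq0$. Hence $\dot x(\infty)$ is nonnegative and nonzero. ∎

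Lemmas 2.2 and 2.4 both use a reduction to the plane. We will repeatedly need the following elementary fact.

**(SC)** If $z\ne0$, $\sum z_j=0$, and the $z_j$ change sign once, from negative to positive, then $\sum t_jz_j>0$ for every strictly increasing sequence $t_j$.

For $v,w\in\mathbb R^2$, write $v\times w=v_1w_2-v_2w_1$ and $v^\perp=(-v_2,v_1)$. Under the hypotheses of Theorem 1.1 we can write $B=\Gamma\hat B$, where $\hat B$ consists of the first and last rows of $B$. Let $g_j$ be the rows of $\Gamma$ and $\hat\beta_j$ the columns of $\hat B$.

The minors of $B$ are $(g_i\times g_j)(\hat\beta_{i'}\times\hat\beta_{j'})$. So the $g_j$ turn counterclockwise from $g_1=(1,0)$ to $g_n=(0,1)$. The $\hat\beta_j$ turn counterclockwise if $B$ is assortative, and clockwise if it is disassortative.

Put $\hat F=(F_1,F_n)$ and $\hat{\mathbf e}=(\mathbf e_1,\mathbf e_n)$. Then
$$F=\Gamma\hat F,\qquad A\Gamma=\Gamma\hat A,\qquad \hat A=\sum_jS_j\hat\beta_jg_j^T.$$
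The entries of $\hat A$ are positive and decrease in time. Let $p=F_n/F_1$ and $p_*=\mathbf e_n/\mathbf e_1$. Then $p'=(1,p)\times\hat A(1,p)$ is a concave quadratic in $p$, positive at $0$ and zero at $p_*$. Thus
$$p'=\Lambda(p_*-p),\qquad c\le\Lambda\le C. \tag{3.1}$$

The derivative of $p_*$ in a direction $F$ of the cone has the sign of $-\sum_jF_jS_j\mathbf e_j\,\hat{\mathbf e}\times\hat\beta_j$. Without the factors $F_j$ this sum vanishes, and $F_j$ is strictly decreasing in $j$. By (SC) and compactness,
$$\pm F\cdot\nabla p_*\ge c|F|, \tag{3.2}$$
with the plus sign in the assortative case and the minus sign in the disassortative case.

*Proof of Lemma 2.2.* Suppose first that $\beta_{ij}=v_iw_j$ with $v,w>0$. Then $F$ is a positive multiple of $v$, and (2.7) reads
$$\mu'=(\rho-1)\mu-(M-1)(\mu-\lambda)^+.$$
As $\mu>0$ for large $s$, uniqueness for this equation gives $\mu>0$ always. Hence $(q\cdot v)'=\mu\sum v_j^2w_jS_j>0$. So $\mu'=-q\cdot F$ vanishes at most once, and can only change from positive to negative. This settles the rank one case.

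Now assume the hypotheses of Theorem 1.1(1). Since $\hat F(0)$ is parallel to $\hat\beta_1$, we have $p(0)<p_*(0)$. By (3.1) and (3.2), $p'>0$ for all time. The rates $r_i=(\hat A\hat F)_i/\hat F_i$ therefore satisfy $r_1<r_2$, and $r_2=\hat A_{21}/p+\hat A_{22}$ decreases. By Lemma 3.1,
$$\mu'(s)\ge0\quad\Longrightarrow\quad r_2>1\text{ on }[0,s]. \tag{3.3}$$

Let $w=\Gamma^T\omega$ and $Y=\Gamma^T(q+\zeta-\omega)$. From (2.6) and (2.7),
$$w'=(m-1)w-Y,\qquad Y'=(\hat A^T-1)w',\qquad Y\cdot\hat F=(M-1)(\mu-\lambda)^+.$$
In particular, $Z=w'$ solves $Z'=(m-\hat A^T)Z$ wherever $m$ is constant.

*Step 1: after the last quarantine.* Let $s_2\in(0,\infty)$ be the essential supremum of $\{m>1\}$. Then $\mu(s_2)=\lambda$ and $\mu'(s_2)\le0$. Since $Z$ is bounded and $\rho(x(\infty))<1$, we have $Z=0$ after $s_2$. There $Y=0$, and $w$ is a positive constant vector $w_\infty$ satisfying
$$w_\infty=\sum_jS_j(\infty)(\delta_j+\hat\beta_j\cdot w_\infty)\,g_j.$$
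For each $s$, the ratio of $S_j(s)\,\hat\beta_j\cdot w_\infty$ to $S_j(\infty)(\delta_j+\hat\beta_j\cdot w_\infty)$ is strictly decreasing in $j$. So (SC) gives $w_\infty\times\hat A^Tw_\infty<0$.

The map $t\mapsto(1,t)\times\hat A^T(1,t)$ is concave and positive at $0$. Therefore, at all times,
$$v\times(1-\hat A^T)v>0\qquad\text{whenever } v>0\text{ and }w_\infty\times v\ge0. \tag{3.4}$$
Consequently, if such a $v$ has $(1-\hat A^T)v\perp\hat F$, then $(1-\hat A^T)v$ is a positive multiple of $\hat F^\perp$.

*Step 2: transversality.* Call a time *steep* if $\mu=\lambda$, $w_\infty\times w\ge0$ and $w_\infty\times Y\ge0$. At a steep time, $w_2>0$ and $Y$ is a nonnegative multiple of $\hat F^\perp$. We claim that if also $\mu'=0$, then $\mu$ has a strict local maximum there.

Indeed, by (2.7),
$$0=\mu'=(r_2-1)\lambda-(r_2-r_1)w_1F_1,$$
so $w_1>0$ by (3.3). By (3.4), $\Gamma^Tq=Y+(1-\hat A^T)w$ is a positive multiple of $\hat F^\perp$. Since $r_2>r_1$, this gives $q\cdot AF>0$. Also $\zeta_j=S_j\hat\beta_j\cdot w>0$. Thus $h>0$, and the claim follows from (2.8).

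The time $s_2$ is steep, and by its definition it is not a strict local maximum. Hence $\mu'(s_2)<0$, and $\mu>\lambda$ on a maximal interval $(s_1,s_2)$. After $s_2$ we have $\mu=w_\infty\cdot\hat F\le\lambda$. Any further time with $\mu=\lambda$ is steep, and so is an isolated local maximum. There are finitely many of these, since $\mu\to0$. If $s_1=0$ we are done, so assume $s_1>0$.

*Step 3: during the last quarantine.* We have $Z(s_2^-)=(M-1)w_\infty$. Going backward in time, $Z$ stays positive. By (3.4) it also keeps $w_\infty\times Z\le0$. At time $s_1$,
$$w=w_\infty-\int_{s_1}^{s_2}Z,\qquad Y=(M-1)w-Z(s_1^+).$$
So $s_1$ is steep. It is not a local maximum, and hence $\mu'(s_1)>0$.

*Step 4: before the last quarantine.* Let $(s_0,s_1)$ be the maximal interval ending at $s_1$ on which $\mu<\lambda$. There $Y=-w'$ solves a linear homogeneous equation and is orthogonal to $\hat F$. It therefore remains a nonnegative multiple of $\hat F^\perp$.

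Put $v=w(s_1)$ and $\Theta=v\cdot\hat F$. As $p$ increases, $\hat F^\perp(r)\cdot\hat F(s)<0$ for $s<r$. Thus
$$\mu(s_0)=\Theta(s_0)+\int_{s_0}^{s_1}Y(r)\cdot\hat F(s_0)\,dr\le\Theta(s_0).$$
We claim that $\Theta(s_0)<\Theta(s_1)=\lambda$.

If $v_1\le0$, then $\Theta'\ge(r_2-1)\Theta$, and the claim follows from (3.3). If $v_1>0$, write $\Theta'=-F_1(f_1+pf_2)$, where $f=(1-\hat A^T)v$. Both $f_1$ and $f_2$ have positive derivative. By (3.4), $f_2>0$ at any zero of $f_1+pf_2$, so this function has positive derivative at its zeros. It is negative at $s_1$, and hence negative on $[s_0,s_1]$. The claim follows in this case too.

Thus $\mu(s_0)<\lambda$, which forces $s_0=0$. ∎

*Proof of Lemma 2.3.* Let $P_0$ satisfy (F2) at some point, and put $r=\xi-P_0b$. Near that point, the matrix
$$P_0+\frac{rb^T+br^T}{|b|^2}-\frac{(r\cdot b)\,bb^T}{|b|^4}$$
is smooth and satisfies (F2). The conditions on $P$ are convex, so a partition of unity gives a smooth $P$.

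With $v=N^{-1}b$ we have $\chi=-v\cdot PNv>0$. By (2.3), $\xi\cdot A\mathbf e^2=-b\cdot PNb>0$.

From (2.2),
$$z'=Nz+(a-\bar a)b+O(a|z|+a\epsilon). \tag{3.5}$$
Up to errors $O(a|z|^2+a\epsilon^2)$, we then have
$$\begin{aligned}W'&=a\,\xi\cdot z+\chi a\bar a,\\ (\tfrac12z\cdot Pz)'&=z\cdot PNz+(a-\bar a)\,\xi\cdot z,\\ (\bar a\,\xi\cdot N^{-1}z)'&=\bar a\,\xi\cdot z-\chi\bar a(a-\bar a).\end{aligned}$$
Subtracting the last two lines from the first gives (2.9).

For (2.10), test (3.5) against $\phi\,b$. Here $\phi\ge0$ is a bump function of mass one, supported in any subinterval of $U$ of length $\eta$. This gives
$$\Big|\int\phi\,(a-\bar a)|b|^2\Big|\le C_\eta\|z\|_{L^2(U)}+C\epsilon\sup_Ua.$$
Since $|(a-\bar a)'|\le Ca$, the estimate follows. ∎

*Proof of Lemma 2.4.* We treat the two settings in turn.

*The disassortative case.* On $\Sigma$ we have $\xi=\delta\circ S-t\,\mathbf l\circ\mathbf e$ for some $t>0$, and $\mathbf l_j=S_j(B^T\mathbf l)_j$. So $\xi_j/S_j$ is strictly increasing in $j$. Apply (SC) to $z_j=\xi_j\mathbf e_j$ and $t_j=(g_j\cdot\hat{\mathbf e}^\perp)/(g_j\cdot\hat{\mathbf e})$. It shows that $\hat\xi=\Gamma^T\xi$ is a positive multiple of $\hat{\mathbf e}^\perp$.

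The flow of $\mathbf e$ preserves $W$ and the planes parallel to the range of $B$. Hence $\hat\xi$ never vanishes, and it is a positive multiple of $\hat{\mathbf e}^\perp$ everywhere. Therefore
$$W'=\hat\xi_2F_1(p-p_*),\qquad\hat\xi_2\ge c.$$
By (3.1), (3.2) and $|a'|\le Ca$, we have $p-p_*\ge ca-Ce^{-cs}$. Thus $W'\ge ca^2-Cae^{-cs}$. Integrating, and using $a\le C\min\{1,|I^0|e^{Cs}\}$, gives (F1).

Next, $\xi\cdot b=-\hat\xi_2\mathbf e_1(\mathbf e\cdot\nabla p_*)>0$ by (3.2). The vector $b$ spans the $N$-invariant line $\operatorname{range}B\cap\mathbf l^\perp$. So $N$ is block triangular in the splitting $\mathbb Rb\oplus\xi^\perp$, with stable diagonal blocks.

Take $P$ block diagonal in this splitting, with $b\cdot Pb=\xi\cdot b$. On $\xi^\perp$, let it be a large multiple of an inner product in which the second block is strictly dissipative. This gives (F2).

*General $B$ of rank at least two.* We first find $x_c\in\Sigma$ with $b\ne0$. For any $v>0$, the state $S_i=v_i/(Bv)_i$ lies on $\Sigma$, with $\mathbf e$ parallel to $Bv$. By (2.3), $b=0$ there only if $B(v\circ Bv)$ is parallel to $Bv$.

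Suppose this holds for all $v>0$, and hence for all $v\ge0$. Take $v$ supported on two indices $i,j$ whose columns are independent. Then $(Bv)_i=(Bv)_j$, and so $\beta_{ji}=\beta_{ii}$. If instead column $j$ is $t$ times column $i$, choose a column $r$ independent of them. Then
$$t\beta_{ji}=\beta_{jj}=\beta_{rj}=t\beta_{ri}=t\beta_{ii}.$$
So every column is constant, contradicting $\operatorname{rank}B\ge2$. Thus $x_c$ exists.

At $x_c$, both $\mathbb R\mathbf e$ and $\mathbf l^\perp$ are $N$-invariant. Choose an inner product $P_0$ in which they are orthogonal and $N$ is strictly dissipative. Then $\mathbf e\cdot P_0b=0$. For small $t>0$, define $\delta>0$ by
$$\delta\circ S=-\nabla\rho+tP_0b\qquad\text{at }x_c.$$
Then $\xi=tP_0b$, so the condition in (F2) holds at $x_c$. Lemma 2.3 now applies on a neighborhood $\Omega$ of $x_c$. Its proof shows that it does so uniformly for nearby $\delta$.

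Take $x^0$ close to $x_c$ with $\mathcal R_0>1$. Along any trajectory, $d\rho/d\sigma\le-c$, and so
$$da/d\sigma\le\mathcal R_0-1-c\sigma+Ca.$$
Since $a$ stays positive, Gronwall's inequality shows that $\sup a$ and $\sigma(\infty)$ are small when $\mathcal R_0-1$ and $I^0$ are small. So the slow path and the whole trajectory lie in $\Omega$.

With $\epsilon=0$, Lemma 2.3 gives $V'\ge c|y|^2$ and $\sup_Ua\le C\|y\|_{L^2(U)}$. Let $s_0$ be a small multiple of $\log(1/|I^0|)$. Then $\int_0^{s_0}a$ and $|y(s_0)|$ are at most $C|I^0|^c$. Integrating from $s_0$ gives (F1) for small $I^0$, and enlarging $C$ covers all $|I^0|\le1$. ∎

*Proof of Lemma 2.5.* Fix a small $\eta>0$, and put $\alpha=\sqrt{(\rho-1+\eta)/\chi}$. We use a policy with four phases. Throughout, $a=O(\epsilon)$, so (2.5) applies.

First let $m=1$ until the time $s_1$ at which $a=\epsilon\alpha$. Then $s_1\to\infty$, $\int_0^{s_1}a=O(\epsilon)$, and $|y|\le C(e^{-cs}+\epsilon)$. So $W$ changes by $o(\epsilon)$, and $z(s_1)\to0$.

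Next hold $a=\epsilon\alpha$ until $\rho=1$. This requires
$$m=\rho+a\big(\varphi-(\mathbf e+y)\cdot\nabla\log\alpha\big).$$
The bracket equals $-(\mathbf e+y)\cdot\nabla\rho/(2(\rho-1+\eta))+O(1)$, which is positive when $\rho-1+\eta$ is small. Hence $1\le m\le M$ for large $L$. This phase uses the budget
$$\frac1\epsilon\Big(\int_0^{\sigma_*}\frac{\rho-1}{\alpha}\,d\sigma+o(1)\Big)\le(1-c_\eta)L.$$
By (3.5), $|z|\le Ce^{-c(s-s_1)}|z(s_1)|+C_\eta\epsilon^2$. So $W$ increases by $\epsilon\int_0^{\sigma_*}\chi\alpha\,d\sigma+o(\epsilon)$.

Then let $m=M$ until $a=L^{-3}$. This uses a budget $O(\log L)$. It adds at most $C\epsilon\sqrt\eta$ fatalities and leaves $1-\rho\ge c\epsilon\sqrt\eta$.

Finally let $m=1$. Then $F$ decays at rate at least $c\epsilon\sqrt\eta$, which adds $O_\eta(L^{-2})$ fatalities. Altogether,
$$\limsup L(D_T-D_*)\le J\int_0^{\sigma_*}\chi\alpha\,d\sigma+C\sqrt\eta.$$
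Letting $\eta\to0$ completes the proof. ∎

To prove Lemma 2.6, we need to know that small solutions of a system of Fuller type vanish identically.

**Lemma 3.2.** *Let $E,\eta_0,\dots,\eta_3$ be Lipschitz on $[-1,1]$, with $c\le E\le C$ and $|E'|\le C$. Suppose*
$$\eta_0'=\eta_1/E,\quad\eta_1'=\eta_2,\quad\eta_2'=\eta_3,\quad|\eta_3'|\le C,\quad\eta_0\eta_3'\le-c|\eta_0|.$$
*If $\sup|\eta_j|$ is small enough for each $j$, depending only on $c$ and $C$, then $\eta_0(0)=0$.*

*Proof.* Put $R=\max_j|\eta_j|^{1/(4-j)}$ and $H=\eta_1\eta_2/E-\eta_0\eta_3$. Then
$$|H|\le CR^5,\qquad H'\ge c|\eta_0|-C|\eta_1\eta_2|.$$
Let $R=R(s)>0$. On $[s,s+R]$ we have $|\eta_j|\le CR^{4-j}$, so the integral of $|\eta_1\eta_2|$ there is at most $CR^6$.

The integral of $|\eta_0|$ there is at least $cR^5$. Otherwise, rescale time by $R$ and $\eta_j$ by $R^{4-j}$, and apply the Arzelà–Ascoli theorem. The limit would have $\eta_0\equiv0$, hence all $\eta_j\equiv0$, yet $R(0)=1$. Thus, for small $R$,
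$$H(s+R)\ge H(s)+cR^5.$$
In the same way, $H(s-R)\le H(s)-cR^5$.

Suppose $R(0)>0$ and $H(0)\ge0$. Let $s_0=0$ and $s_{i+1}=s_i+R(s_i)$. Since $0\le H(s_i)\le CR(s_i)^5$, we get
$$H(s_{i+1})^{1/5}\ge H(s_i)^{1/5}+c(s_{i+1}-s_i).$$
The steps are bounded below, so some $s_i$ lies in $[1/2,1)$. There $H^{1/5}\ge c/2$, which contradicts smallness. If $H(0)<0$, the same argument applies backward in time. ∎

*Proof of Lemma 2.6.* It suffices to prove the conclusion along a subsequence of any given sequence. So we may assume that $\rho\to\rho_1\in(1,M)$ on $U$. By (2.2), $m\to\rho_1$ weakly on $U$. Hence $\mu-\lambda$ has a zero in any fixed subinterval of $U$, once $L$ is large.

Minimizing $\mu$ between two zeros that enclose a third, we find a time $s_1$ in the first unit of $U$ with $\mu'(s_1)=0$ and $\mu(s_1)\le\lambda$.

*Step 1: bounds on the adjoint.* In this step constants do not depend on $\kappa$, and suprema and integrals are over $[s_1,\infty)$. Since $x(\infty)\to x_*$, (2.4) and (2.5) give, for large $L$,
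$$\sup|x-x_*|\le C\kappa,\qquad\int(a+|y|)\le C\kappa,\qquad\sup(a+|y|)\to0.$$
Let $Q=\sup|q|$. Then $|\mu|\le C\kappa Q$ by (2.7).

The vector $\tilde\omega=\pi^T\omega$ is bounded and satisfies
$$\tilde\omega'=(m-\rho-N^T)\tilde\omega+O(|q|+a|\omega|).$$
As $m-\rho\ge-2\kappa$, this equation is contracting backward in time. Moreover $a\,\omega\cdot\mathbf e=\mu-a\,\tilde\omega\cdot y$. It follows that $\sup|\tilde\omega|\le CQ$.

By (2.3), (2.6) and (2.7),
$$q'=-\mu\nabla\rho+O\big((a+|y|)Q\big), \tag{3.6}$$
$$-q\cdot F=(\rho-1)\mu-(M-1)(\mu-\lambda)^++a\,\tilde\omega\cdot Ny. \tag{3.7}$$
Write $q=\tilde q-\nu\nabla\rho$, with $\tilde q\cdot\mathbf e=0$. By (3.6),
$$\int|\tilde q'|+\int|\nu'-\mu|\le C\kappa Q.$$
At infinity, $\nu$ is bounded uniformly in $L$, and $\tilde q(\infty)\to\xi(x_*)$.

At $s_1$ we have $q\cdot F=0$, so $|\nu|\le CQ|y|$. By (3.7), the same bound holds at every zero of $\mu$. Between such points, and after the last of them, $\mu$ has constant sign. So there $\nu$ is monotone up to an error $C\kappa Q$.

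Hence $Q\le C+C\kappa Q$. For small $\kappa$ we conclude that
$$Q\le C,\qquad|\tilde q-\xi(x_*)|\le C\kappa. \tag{3.8}$$

*Step 2: rescaling.* Now fix $\kappa$ and work on the last four units of $U$. At $s_1$, (3.7) gives $\mu=O(\epsilon^2)$. Since $\mu'=O(\epsilon)$, we have $\mu=O(\epsilon)$, and therefore $\omega=O(1)$. Then $q'=O(\epsilon)$, so $\nu=O(\epsilon)$.

Consequently $q\cdot A^jF=O(\epsilon^2)$ for each $j$. By Lemma 2.1, the functions $\mu'$, $h$, $h_2$, $h_3$ and $k$ are $O(\epsilon^2)$, and so are their derivatives.

Lemma 2.3 gives $\xi\cdot A\mathbf e^2>0$ at $x_*$. By (3.8), if $\kappa$ was chosen small, a subsequence has $k/\epsilon^2\to k_0$ uniformly, for a constant $k_0>0$.

Normalize $E(s_1)=1$, and put
$$(\eta_0,\eta_1,\eta_2,\eta_3)=\epsilon^{-2}\big(\mu-\lambda,\ E\mu',\ -Eh,\ -Eh_2\big).$$
These functions are uniformly Lipschitz. By (2.8) they satisfy the three equations of Lemma 3.2, and $\eta_3'=-E(mk+h_3)/\epsilon^2$.

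The zeros of $\eta_0$ become dense, so $\eta_0\to0$ uniformly. By Arzelà–Ascoli, $\eta_1,\eta_2,\eta_3\to0$ as well. Thus $\eta_3'\to0$ weakly. Since $m\to\rho_1$ weakly, the uniformly Lipschitz functions $h_3/\epsilon^2$ converge uniformly to $-k_0\rho_1$. Therefore
$$\eta_3'=-Ek_0(m-\rho_1)+o(1)\qquad\text{uniformly}.$$

We have $m=M>\rho_1$ where $\eta_0>0$, and $m=1<\rho_1$ where $\eta_0<0$. So $\eta_0\eta_3'\le-c|\eta_0|$. By Lemma 3.2, $\eta_0$ vanishes on an interval of length $2$ for large $L$. On that interval $\eta_3'=0$, and so $m=\rho_1+o(1)\in(1,M)$. ∎

## 4. An example

Suppose members of group $i$ initiate contacts at rate $v_i$ with uniformly chosen partners, as in the activity driven networks of [PGPV12]. Then $\beta_{ij}=v_i+v_j$. Let $n\ge2$ and $v_1>\dots>v_n>0$. The minors are $-(v_i-v_j)(v_{i'}-v_{j'})$, so $B$ is disassortative. Theorem 1.3 therefore applies whenever $1<\mathcal R_0<1/\theta$ and $\delta$ is nondecreasing. This includes equal fatality rates.

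Let $\mathcal M_k=\sum_iv_i^kS_i$. Renormalizing $\mathbf e$ changes neither $D_*$ nor $J$, so we may take
$$\rho=\mathcal M_1+\sqrt{\mathcal M_0\mathcal M_2},\qquad\mathbf e_i=v_i+\sqrt{\mathcal M_2/\mathcal M_0}.$$
With this choice, $a=(1+O(|y|))\sum_iI_i$.

The field $\mathbf e$ is invariant under translation by $(1,\dots,1)$, so $\sum_i\xi_i$ is constant on the slow path. The vector $b$ is an eigenvector of $N$ with eigenvalue $-2\sqrt{\mathcal M_0\mathcal M_2}$. It follows that
$$\chi=\frac{\chi_0}4\sum_i\xi_i,\qquad\chi_0=\frac{\mathcal M_0\mathcal M_3-\mathcal M_1\mathcal M_2}{\mathcal M_0^2\mathcal M_2}.$$
In the sense of Theorem 1.3(2), the optimal policy therefore keeps
$$\sum_iI_i\sim\frac1{(1-\theta)T}\sqrt{\frac{\rho-1}{\chi_0}}\int_0^{\sigma_*}\sqrt{\chi_0(\rho-1)}\,d\sigma .$$
To leading order, this target can be computed from the activities and group sizes without knowing the fatality rates.
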